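# One sweep for subsequence and supersequence regex matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amarilli, Dudek, Manea, Ringleb and Schmid showed that one can decide in linear time whether a word has a subsequence, or a supersequence, accepted by a given nondeterministic automaton. We give a short proof. Instead of simulating sets of states, we compute one number per state. The same six-line loop solves both problems: for subsequences a vertex acts on the first token it receives, and for supersequences on the last. The algorithms also use only linear space.

## 1. Introduction

Write u ⪯ v if u is a subsequence of v. Let A be a nondeterministic finite automaton with ε-transitions. It has state set Q, initial state q₀, final state q_f, alphabet Σ and m transitions.

We use the conventions of [1]. The machine is a word RAM, Q = {1,…,|Q|}, Σ = {1,…,σ}, and both |Q| and σ are O(m). In particular, the alphabet is part of the input.

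**Theorem.** *Given A and w ∈ Σ\*, each of the following can be decided deterministically in O(|w| + m) time and space:*

*(a) Does A accept some u with u ⪯ w?*

*(b) Does A accept some u with w ⪯ u?*

Thompson's construction [12] turns a regular expression r into such an automaton in time O(|r|). Hence both problems take time O(|w| + |r|) for regular expressions.

### Previous work

The time bound is the main result of Amarilli, Dudek, Manea, Ringleb and Schmid [1, Theorems 4.1 and 4.7]. To my knowledge, theirs is the only earlier proof. By contrast, ordinary regex matching has no strongly subquadratic algorithm unless the strong exponential time hypothesis fails [3].

The proof in [1] simulates automata for the upward and downward closures of the language of A. In these automata the set of active states only grows or only shrinks, as Bachmeier, Luttenberger and Schlund observed [2].

Most of the work is in part (b). The authors show that contracting strongly connected components preserves the language of the closure automaton. Then, for each letter read, they delete the components that cease to be active. To start these deletions efficiently, they design an amortized structure that reports the source components lacking a loop on that letter.

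### What is new

We replace the simulation by a formula (Lemma 3). For each component, it gives the longest prefix of w that a path to that component can contain as a subsequence. Evaluating the formula takes one walk along a list that depends only on w. Each component is therefore processed once, instead of being monitored as letters arrive.

| Proof of (b) in [1] | This proof |
|---|---|
| Closure automaton, invariance under contraction, and monotonicity of state sets (Lemmas 3.3, 4.3; Propositions 4.4, 4.5) | One formula about paths of A (Lemma 3) |
| Amortized structure with two invariants (Lemma 4.6) | A move-to-front list, with worst-case bounds (Lemma 1) |
| Deletion cascade with marks and a queue, verified by nested induction (Theorem 4.7) | The loop already used for (a), verified by one induction |
| Lazily initialized state-by-letter tables | One-dimensional arrays and lists |

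The tables in [1] reserve Θ(|Q|σ) addresses, which can be quadratic in m. Our space bound is linear, and Section 5 lowers it to O(m).

**Credit.** Strongly connected components and in-degree counting are also used in [1]. Part (a) is already fairly direct there, and we reorganize it to share the loop. Our other tools are classical:

- greedy subsequence matching (see, for example, [7, Lemma 1]);
- move-to-front lists [5], used for first occurrences in suffixes in [4];
- undoing logged assignments [8, 10];
- Dial's bucket queue [6] and Kahn's topological sort [9].

Apart from graph search, the proof assumes just one result: the strongly connected components of a directed graph can be computed in linear time [11].

## 2. The sweep

Write w = w₀⋯wₙ₋₁ and add a sentinel wₙ = # that is not in Σ. Let w[0,i) denote the prefix of length i. A word *leads to* q if it labels a path from q₀ to q. Paths may repeat states.

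For 0 ≤ i ≤ n, a letter a and a set Γ ⊆ Σ, define

> next(i,a) = min { j ≥ i : wⱼ = a }, or ∞ if there is no such j,
>
> skip(i,Γ) = min { j ≥ i : wⱼ ∉ Γ }.

The sentinel ensures that skip(i,Γ) ≤ n.

**Lemma 1.** *After O(n + σ) preprocessing, we can move a cursor i through 0, 1, …, n in O(1) time per step. At the current i we can compute next(i,a) in time O(1). We can compute skip(i,Γ) in time O(1 + k) if Γ is given as a list of k letters, possibly with repetitions.*

*Proof.* Let Lᵢ be the increasing list of the positions at which the letters of wᵢ⋯wₙ first occur in that suffix. Store it as a doubly linked list, with an array mapping each letter to its entry, if it has one. This array gives next(i,a).

To find j = skip(i,Γ), mark the letters of Γ in a Boolean array, walk along Lᵢ to the first entry whose letter is unmarked, and then erase the marks. The position j is in Lᵢ, because wⱼ is outside Γ while wᵢ, …, wⱼ₋₁ are in Γ. The entries before j carry distinct letters of Γ. So the walk stops at j after passing at most k entries.

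It remains to produce the lists. We have Lₙ = (n). We obtain Lᵢ from Lᵢ₊₁ by deleting the entry with letter wᵢ, if there is one, and putting i at the front. This overwrites O(1) memory cells. In preprocessing, build Lₙ, …, L₀ in place, logging the address and old content of each overwritten cell. To move the cursor from i to i+1, undo the step that produced Lᵢ. ∎

For example, if w = ababac, then L₀ = (0,1,5,6). We find skip(0,{a,b}) = 5 without visiting positions 2, 3 and 4.

Both algorithms run the following *sweep* on a directed multigraph of size O(m). The graph has a start vertex, and each vertex v has a threshold c(v) ≥ 1. A *token* is the name of a vertex. Tokens are kept in lists called *buckets*, numbered 0, …, n.

```
put a token for the start vertex in bucket 0
for i = 0, 1, ..., n, with the cursor at i:
    while bucket i is not empty:
        remove a token from it, say for v
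        if this is the c(v)-th token removed for v:
            fire v at time i
```

Firing v at time i sends at most one token along each edge v → v′. That is, it puts a token for v′ in one of the buckets i, …, n. Each application will specify which bucket.

Each vertex fires at most once, so there are O(m) tokens. The sweep therefore takes O(n + m) time and space, plus the time to compute the bucket numbers. No token is put in a bucket already passed, so every token is removed, in nondecreasing order of bucket number.

## 3. Subsequences: fire on the first token

Run the sweep on A, with start vertex q₀ and all thresholds equal to 1. When p fires at time i, it sends along each transition (p,a,q) a token to

- bucket i, if a = ε;
- bucket next(i,a) + 1, if a ∈ Σ and this number is finite.

Each bucket number is computed in constant time. Accept if and only if q_f fires. The following lemma, with k = n, proves part (a).

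**Lemma 2.** *For 0 ≤ k ≤ n, a state q fires by time k if and only if some subsequence of w[0,k) leads to q.*

*Proof.* (⇒) Whenever a token for q is put in bucket i, some subsequence of w[0,i) leads to q. This holds for the initial token. Firing preserves it: this is clear for ε-transitions, and for a letter a, u ⪯ w[0,i) implies ua ⪯ w[0, next(i,a)+1).

(⇐) Use induction on the number of transitions of a path to q with label u ⪯ w[0,k). If there are none, then q = q₀ fires at time 0. Otherwise let (p,a,q) be the last transition, and write u = u′a.

If a = ε, then by induction p fires at some time i ≤ k, and sends q a token in bucket i.

If a ∈ Σ, there is j < k with wⱼ = a and u′ ⪯ w[0,j). By induction p fires at some time i ≤ j. It sends q a token in bucket next(i,a) + 1 ≤ j + 1 ≤ k.

In both cases q fires by time k. ∎

## 4. Supersequences: fire on the last token

Delete the states that are unreachable from q₀, and reject if q_f is among them.

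For a word u, let g(u) be the largest i ≤ n with w[0,i) ⪯ u. For a ∈ Σ ∪ {ε}, put

> step(i,a) = i + 1 if wᵢ = a, and step(i,a) = i otherwise.

This function is nondecreasing in i, and the usual greedy rule holds:

> g(ua) = step(g(u), a).  (1)

Indeed, for k > g(u), we have w[0,k) ⪯ ua exactly when wₖ₋₁ = a and w[0,k−1) ⪯ u. The latter condition means that k − 1 = g(u).

Define

> F(q) = max { g(u) : u leads to q }.

Part (b) asks whether F(q_f) = n.

For a strongly connected component C, let Γ(C) be the set of letters on transitions with both ends in C. A transition *enters* C if its target is in C and its source is not. Let C₀ be the component of q₀. Since all states are reachable, no transition enters C₀, and at least one enters every other component. Put E(C₀) = 0, and for C ≠ C₀ put

> E(C) = max { step(F(p), a) : (p,a,q) enters C }.

**Lemma 3.** *For every q ∈ C, we have F(q) = skip(E(C), Γ(C)).*

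*Proof.* Let e = E(C) and j = skip(e, Γ(C)). If a path from q₀ has label u, call g(u) its *value*. By (1) and the monotonicity of step, e is the largest value that a path can have when it first reaches C.

A path to q first reaches C with value at most e ≤ j. It then stays in C, so it reads only letters of Γ(C). By (1), its value can pass j only by reading wⱼ, which is not in Γ(C). Hence F(q) ≤ j.

Conversely, take a path that reaches C with value e. The letters wₑ, …, wⱼ₋₁ all label transitions inside C. Since C is strongly connected, we can extend the path through such transitions, in this order, and then to q. The resulting label has w[0,j) as a subsequence. Hence F(q) ≥ j. ∎

**Algorithm.** Run the sweep on the acyclic multigraph of components, with one edge for each transition between different components. The start vertex is C₀, with threshold 1. For any other component C, the threshold is the number of transitions entering C.

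When C fires at time i, compute j = skip(i, Γ(C)). Along each transition leaving C, with label a, send a token to bucket step(j,a). This is allowed because i ≤ j ≤ step(j,a) ≤ n. Accept if and only if the component of q_f computes j = n.

**Correctness.** We show, by induction in topological order, that each component C fires at time E(C). By Lemma 3, the number j that it computes then equals F(q) for all q ∈ C.

The component C₀ fires at time 0. By induction, any other component C receives exactly one token for each entering transition (p,a,q), in bucket step(F(p), a). It fires when the last of these tokens is removed. This happens at the largest of their bucket numbers, which is E(C).

**Cost.** The components, their edges and their lists of internal letters are built in time O(m). Each component makes one skip query. By Lemma 1 this costs O(1 + k) if the component has k internal transitions, so all the queries together cost O(m). The total time and space are O(n + m).

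This proves part (b) and completes the proof of the theorem. ∎

## 5. One pass and O(m) space

The algorithms of [1] read w letter by letter, whereas Lemma 1 looks ahead. A buffer of m letters is enough.

**Corollary.** *Both problems can be solved in O(|w| + m) time and O(m) working space, reading w once from left to right.*

*Proof.* Let S(x) be the set of states to which some subsequence (respectively, supersequence) of x leads. Our algorithms compute all of S(w): it consists of the states that fire in Section 3, or the states with F(q) = n in Section 4.

A word is a subsequence of xy exactly when it is a subsequence of x followed by a subsequence of y. The same holds for supersequences. So we obtain S(xy) by running the algorithm on y, with a temporary initial state that has ε-transitions to the states of S(x).

Cut w into at most n/m + 1 blocks of length at most m, and process them in order. Each block takes O(m) time, and all blocks reuse the same O(m) space. ∎
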